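\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of weak mixing for compact group extensions of interval exchanges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{defn}{Definition}

\begin{document}

\maketitle
\setlength{\parindent}{0pt}
\setlength{\parskip}{5pt}

\begin{abstract}
\noindent
We give a short proof of Scheglov's theorem that a typical simple extension of a typical non-rotation interval exchange by a compact connected Lie group is weakly mixing. Ergodicity is obtained by inducing around a Lebesgue point, and weak mixing from Parseval's identity. The proof shows that a typical simple extension of \textit{every} ergodic interval exchange is ergodic, and that of \textit{every} weakly mixing one is weakly mixing.
\end{abstract}

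\section{Introduction}
\subsection{\textit{Aim and results}}

Our aim is to give a short proof of the main theorem of \cite{S2}.

Let $T=(\lambda,\pi)$ be an interval exchange transformation (IET) of $I=[0,1)$ with exchanged intervals $I_1,\dots,I_n$, $n\geq 2$, and let $G$ be a compact connected Lie group. A tuple $g\in G^n$ defines the \textit{simple function} $\phi_g$, equal to $g_j$ on $I_j$, and the \textit{simple $G$-extension}
\[
T_g:I\times G\rightarrow I\times G,\qquad T_g(x,y)=(Tx,\phi_g(x)y).
\]
All measure-theoretic notions refer to Lebesgue and Haar measures. The permutation $\pi$ is a \textit{rotation} if $\pi(j+1)\equiv\pi(j)+1 \pmod n$ for $1\leq j<n$, in which case $T$ is a rotation of the circle.

\begin{Theorem}[Scheglov {\cite[Theorem 1.1]{S2}}]\label{main}
Let $\pi$ be irreducible. For almost every $(\lambda,g)$ the extension $T_g$ is ergodic. If $\pi$ is not a rotation, then for almost every $(\lambda,g)$ it is weakly mixing.
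\end{Theorem}

We prove it in a stronger form, which answers Problems 1 and 2 of \cite{S2}.

\begin{Theorem}[Fixed base]\label{fixed}
Let $T$ be any IET of $n\geq2$ intervals.

\textup{(a)} If $T$ is ergodic, then $T_g$ is ergodic for almost every $g\in G^n$.

\textup{(b)} If $T$ is weakly mixing, then $T_g$ is weakly mixing for almost every $g\in G^n$.
\end{Theorem}

The hypotheses are known to be typical. For irreducible $\pi$ and almost every $\lambda$, the IET $(\lambda,\pi)$ is ergodic (Masur \cite{M}, Veech \cite{V1}), and it is weakly mixing unless $\pi$ is a rotation (Avila and Forni \cite[Theorem A]{AF}). So Theorem \ref{main} follows by Fubini's theorem. The sets of $(\lambda,g)$ involved are Borel, since both properties can be read from Ces\`aro limits of countably many correlation sequences.

These facts about the base are the case $G=\{1\}$ of Theorem \ref{main}. We quote them, as \cite{S2} does, and they play no part in the proof of Theorem \ref{fixed}. That proof uses only textbook results and occupies Sections 3 and 4.

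\subsection{\textit{Earlier work}}

Theorem \ref{main} appeared in \cite{S1}, and with the rotation case added in \cite{S2}. Both papers use the same method, and we know of no other proof. There the criteria of Keynes and Newton \cite{KN} reduce the theorem to a cohomological equation for each irreducible representation of $G$. Dimensions $d\geq2$ are treated by a nonabelian Rauzy--Veech renormalization, combined with Veech's theorem \cite{V2} that a typical IET has infinitely many renormalization times with balanced lengths and a large tower. Dimension one requires the Avila--Forni bound on the Hausdorff dimension of exceptional parameters. Exchanges of two intervals require a further argument, through Borel subgroups of the torus.

The present proof needs no decomposition into irreducible representations, no recurrence theorem for renormalization, no dimension bound and no separate case $n=2$. This is due to three observations.

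\begin{enumerate}
\item If the inducing intervals shrink to a Lebesgue point of an invariant function, rather than to $0$, the function is automatically almost constant on them. No tower is needed.
\item Two random elements generate $G$, so only two return intervals need to be long. For an ergodic IET this always happens infinitely often.
\item Multiplication by $e^{2\pi ix}$ shifts the Fourier coefficients of a twisted eigenfunction, and only translates the twisting parameter. This disposes of all characters of $G$ and all eigenvalues at once.
\end{enumerate}

\subsection{\textit{Notation}}

\begin{tabular}{ll}
$J$, $|J|$ & an interval, always of the form $[a,b)$, and its length\\
$T_J$ & the first return map of $T$ to $J$\\
$\omega_j$ & the translation of $I_j$, so that $Tx=x+\omega_j$ on $I_j$\\
$\nu$ & normalized Haar measure on the compact group at hand\\
$D\subseteq G^2$ & the set of pairs generating a dense subgroup of $G$
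\end{tabular}

We use the classical fact that $\nu(D)=1$, which goes back to Auerbach \cite{A}. A proof is recalled in the Appendix.

\section{Acknowledgement of sources}

From Scheglov \cite{S1,S2} we take the idea that Rauzy induction acts on $G^n$ by Nielsen moves, which preserve Haar measure, and that this should be played against $\nu(D)=1$. The principle that return products almost fix the solution of a cohomological equation is Veech's \cite{V2}. Rauzy induction \cite{R} from both ends is due to Dolce and Perrin \cite{DP}, and was extended to ties by Dolce and Hughes \cite{DH}. The reduction of weak mixing to characters is classical, see Robinson \cite{Ro}. The counting in Lemma \ref{twist} is the argument, familiar from ergodic Schr\"odinger operators \cite{P}, that a covariant projection has expected rank $0$ or $\infty$. What we need from these sources is proved below.

\section{Rauzy induction around a point}

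In this section $T$ is an ergodic IET. In particular no positive power of $T$ is the identity on an interval.

\subsection{\textit{Haar intervals and cuts}}

\begin{defn}
A \textbf{Haar interval} is an interval $J\subseteq I$ with a partition into at most $n$ intervals, called \textbf{pieces}, having the following two properties.

\textup{1)} On each piece $P$ the first return time to $J$ is a constant $h_P$, and each of $P,TP,\dots,T^{h_P-1}P$ lies in a single $I_j$. Thus $T_J$ is a translation on $P$, and the \textbf{return product}
\[
w_P(g)=\phi_g(T^{h_P-1}x)\cdots\phi_g(Tx)\phi_g(x)
\]
does not depend on $x\in P$.

\textup{2)} As functions of $g\in(G^n,\nu)$, the products $w_P$ are independent and Haar distributed.
\end{defn}

The interval $I$ with pieces $I_1,\dots,I_n$ is a Haar interval. In any Haar interval the images $T_JP$ also partition $J$, and every piece is translated by a nonzero amount.

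Let $P$ be the rightmost piece and $Q$ the piece whose image is rightmost. Then $P\neq Q$, as otherwise $P$ would be translated by zero. In particular there are at least two pieces. The \textbf{right cut} removes from $J$ the interval $K=P\cap T_JQ$, which is the shorter of $P$ and $T_JQ$. The \textbf{left cut} is defined in the same way with ``leftmost'' in place of ``rightmost''.

\begin{Lemma}\label{cut}
Either cut yields a Haar interval $J\setminus K$, whose pieces are as follows.
\begin{itemize}
\item The shorter of $P,Q$ is replaced by a piece of the same length, with return time $h_P+h_Q$ and return product $w_Pw_Q$.
\item The longer of $P,Q$ is shortened by that length and keeps its return time, product and translation. (If $|P|=|Q|$, call either one the longer; it disappears.)
\item All other pieces are unchanged.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $M=T_J^{-1}K\subseteq Q$. Points of $J\setminus K$ outside $M$ return to $J\setminus K$ under $T_J$. Points of $M$ go to $K\subseteq P$ and then into $T_JP$, which is disjoint from $T_JQ\supseteq K$. So they return under $T_J^2$, with product $w_Pw_Q$. Replace $P$ and $Q$ by $M$, $P\setminus K$ and $Q\setminus M$, discarding empty sets. Since $|M|=|K|=\min(|P|,|Q|)$, this gives the description above. Property 2) persists because $(a,b)\mapsto(a,ab)$ and $(a,b)\mapsto(ab,b)$ preserve Haar measure on $G^2$.
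\end{proof}

\subsection{\textit{Two long pieces}}

Fix $x\in I$. The two cuts remove parts of different pieces, so they cannot both remove $x$. Start with $J^0(x)=I$. Obtain $J^{m+1}(x)$ from $J^m(x)$ by the right cut if it keeps $x$, and by the left cut otherwise. This gives nested Haar intervals containing $x$, which do not depend on $g$.

\begin{defn}
A Haar interval $J$ is \textbf{balanced} if at least two of its pieces have length at least $|J|/(2n)$.
\end{defn}

\begin{Lemma}\label{balanced}
For every $x\in I$ we have $|J^m(x)|\rightarrow0$, and $J^m(x)$ is balanced for infinitely many $m$.
\end{Lemma}

\begin{proof}
If the lengths do not tend to zero, all $J^m(x)$ contain a common interval $L$. The first return time of an IET to an interval takes finitely many values \cite[Chapter 5]{CFS}; let $N$ be its maximum on $L$. Every point of $\bigcup_{k\geq0}T^kL$ visits $L$ at some time in $[1,N]$, and this set has full measure by ergodicity. Hence $\sum_P h_P\leq nN$ for every $J^m(x)$. But by Lemma \ref{cut} the number of pieces is eventually constant, and from then on each cut increases this sum, a contradiction.

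If $J$ is not balanced, its longest piece, having length at least $|J|/n$, is more than twice as long as any other. By Lemma \ref{cut}, what remains of it after a cut is still strictly the longest piece and has the same translation. So if $J^m(x)$ were unbalanced for all large $m$, its longest piece would be translated by a fixed $\eta\neq0$. This would force $|J^m(x)|\geq|\eta|$ for all large $m$, which we have just excluded.
\end{proof}

\section{Ergodicity and weak mixing of typical simple $G$-extensions}

\subsection{\textit{Ergodicity}}

\begin{proof}[Proof of Theorem \ref{fixed}\textup{(a)}]
Let $J^m_x$ be the $m$-th balanced interval in the sequence constructed around $x$. Let $u^m_x$ and $v^m_x$ be the return products of its two longest pieces, ties being resolved from left to right. Any finite sequence of left and right cuts is followed by a Borel set of points $x$, so $u^m_x(g)$ and $v^m_x(g)$ are Borel functions of $(x,g)$.

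\textit{Step 1: for almost every $g$ and almost every $x$, the sequence $(u^m_x(g),v^m_x(g))$ has a limit point in $D$.}

Choose compact sets $C^l\subseteq D$ with $\nu(C^l)\rightarrow1$. Let $E$ be the Borel set of those $(x,g)$ for which the sequence visits some $C^l$ infinitely often. Fix $x$ and $l$. By property 2), the set $\{g:(u^m_x(g),v^m_x(g))\in C^l\}$ has measure $\nu(C^l)$ for every $m$. So the set of $g$ lying in infinitely many of these sets has measure at least $\nu(C^l)$. Letting $l\rightarrow\infty$, we see that every $x$-section of $E$ has full measure. Step 1 follows by Fubini's theorem and the compactness of $C^l$.

\textit{Step 2: for such $g$ the extension $T_g$ is ergodic.}

The group $G$ acts continuously and isometrically on $L^2(G)$ by $(a\cdot f)(y)=f(a^{-1}y)$. Let $F\in L^2(I\times G)$ be $T_g$-invariant and put $F_t=F(t,\cdot)\in L^2(G)$. Invariance means that $F_{Tt}=\phi_g(t)\cdot F_t$ for almost every $t$. Almost every $x$ satisfies Step 1 and also
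\begin{equation}\label{leb}
\frac{1}{|J^m_x|}\int_{J^m_x}\|F_t-F_x\|\,dt\rightarrow0 .
\end{equation}
Indeed, the intervals $J^m_x$ shrink to $x$, so \eqref{leb} is Lebesgue's differentiation theorem. (Apply the scalar theorem to $t\mapsto\|F_t-f\|$ for $f$ in a countable dense subset of $L^2(G)$.)

Fix such an $x$. Let $P$ be one of the two chosen pieces of $J=J^m_x$ and let $w=w_P(g)$. For almost every $t\in P$ we have $w\cdot F_t=F_{T_Jt}$, and therefore
\[
\|w\cdot F_x-F_x\|\leq\|F_x-F_t\|+\|F_{T_Jt}-F_x\| .
\]
Average over $t\in P$. Both $P$ and its translate $T_JP$ lie in $J$, and $|P|\geq|J|/(2n)$, so
\[
\|w\cdot F_x-F_x\|\leq\frac{4n}{|J|}\int_J\|F_t-F_x\|\,dt .
\]
By \eqref{leb}, both $u^m_x(g)\cdot F_x$ and $v^m_x(g)\cdot F_x$ tend to $F_x$. By Step 1, $F_x$ is then fixed by both members of a pair in $D$. Its stabilizer is a closed subgroup, so it equals $G$, and $F_x$ is a constant function on $G$. Thus $F$ depends only on $x$. Since $T$ is ergodic, $F$ is constant.
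\end{proof}

\subsection{\textit{Twisted eigenfunctions}}

For $z\in U(1)^n$ define a unitary operator $V_z$ on $L^2(I)$ by $V_zf(x)=\phi_z(x)f(Tx)$.

\begin{Lemma}\label{twist}
If the IET $T$ is weakly mixing, then $V_z$ has no eigenfunction for almost every $z\in U(1)^n$.
\end{Lemma}

\begin{proof}
An eigenfunction of $V_z$ has constant modulus, by ergodicity. The quotient of any two of them is an eigenfunction of $T$, hence a constant. So $V_z$ has at most one eigenfunction up to scalars. Let $f_z$ be an eigenfunction of norm one if there is one, and let $f_z=0$ otherwise. For $k\in\mathbb{Z}$ put
\[
e_k(x)=e^{2\pi ikx},\qquad p_k(z)=|\langle f_z,e_k\rangle|^2 .
\]
The function $p_k$ is Borel, because Wiener's lemma, applied to the spectral measure of $e_k$, gives
$p_k(z)^2=\lim_{N}\frac1N\sum_{m=1}^{N}|\langle V_z^me_k,e_k\rangle|^2$.

Let $\zeta=(e^{2\pi i\omega_1},\dots,e^{2\pi i\omega_n})$. Then $e_k(Tx)=\phi_{\zeta^k}(x)e_k(x)$, so
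\[
V_z(e_kf)=e_k\,V_{z\zeta^k}f\qquad\text{for all } f\in L^2(I).
\]
Hence $f_z$ and $e_kf_{z\zeta^k}$ agree up to a constant of modulus one, and $p_k(z)=p_0(z\zeta^k)$. Parseval's identity and the invariance of $\nu$ now give
\[
\nu\{z:f_z\neq0\}=\int\|f_z\|^2\,d\nu=\sum_{k\in\mathbb{Z}}\int p_k\,d\nu=\sum_{k\in\mathbb{Z}}\int p_0\,d\nu .
\]
The right side is $0$ or $\infty$, and the left side is at most $1$. So both vanish.
\end{proof}

\subsection{\textit{Weak mixing}}

\begin{proof}[Proof of Theorem \ref{fixed}\textup{(b)}]
There are countably many continuous characters $\chi:G\rightarrow U(1)$. Since $G$ is connected, a nontrivial $\chi$ is onto, so $\chi(g)=(\chi(g_1),\dots,\chi(g_n))$ is Haar distributed in $U(1)^n$. By part (a) and Lemma \ref{twist}, for almost every $g$ the extension $T_g$ is ergodic and no operator $V_{\chi(g)}$ with $\chi\neq1$ has an eigenfunction.

Fix such a $g$, and let $F\neq0$ satisfy $F\circ T_g=\alpha F$ in $L^2(I\times G)$. By ergodicity the $\alpha$-eigenspace is a line. The right translations $(x,y)\mapsto(x,ya)$ commute with $T_g$, so they act on this line by a continuous character $\chi$. Then $F(x,y)\overline{\chi(y)}$ is invariant under all right translations, so $F(x,y)=f(x)\chi(y)$ with $0\neq f\in L^2(I)$. The eigenvalue equation becomes $V_{\chi(g)}f=\alpha f$, which forces $\chi=1$. Thus $F=f$ is an eigenfunction of $T$, and so it is constant.
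\end{proof}

This completes the proofs of Theorems \ref{fixed} and \ref{main}.

\section{Equidistribution and cohomological non-equivalence}

Theorems 1.2 and 1.3 of \cite{S2} also follow, now over every ergodic IET.

\begin{Theorem}
Let $T$ be an ergodic IET.

\textup{(a)} For almost every $g$ and $x$, the sequence $\phi_g(T^{m-1}x)\cdots\phi_g(x)$, $m\geq1$, is equidistributed in $G$.

\textup{(b)} If $G\neq\{1\}$, then for almost every $(g,g')\in G^n\times G^n$ no measurable $f:I\rightarrow G$ satisfies $f(Tx)\phi_g(x)=\phi_{g'}(x)f(x)$ almost everywhere.
\end{Theorem}

\begin{proof}
(a) If $T_g$ is ergodic, Birkhoff's theorem shows that $\phi_g(T^{m-1}x)\cdots\phi_g(x)y$ is equidistributed for almost every $(x,y)$. Multiply on the right by $y^{-1}$.

(b) Given such an $f$, the map $(x,y,y')\mapsto (y')^{-1}f(x)y$ is Haar distributed, hence nonconstant. It is invariant under the $(G\times G)$-extension defined by $(g,g')$. By Theorem \ref{fixed}(a) for the group $G\times G$, this happens only for a null set of $(g,g')$.
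\end{proof}

\section{Appendix}

\subsection{\textit{Generating pairs}}

\begin{Lemma}
For a compact connected Lie group $G$ we have $\nu(D)=1$.
\end{Lemma}

\begin{proof}
The set $D$ is a $G_\delta$, so Fubini's theorem applies to it. By Weyl's integration formula and Kronecker's theorem, almost every element of $G$ generates a dense subgroup of a maximal torus. Fix such an element $a$, with torus $H$. Only finitely many closed connected subgroups contain $H$, because the complexified Lie algebra of each is the sum of that of $H$ and some of the one-dimensional root spaces. The proper ones have smaller dimension than $G$, hence measure zero. So almost every $b$ lies in none of the proper ones and generates a dense subgroup of a torus. The closed subgroup generated by $a$ and $b$ is then topologically generated by two tori, so it is connected. It contains $H$ and $b$, so it is $G$.
\end{proof}

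\begin{thebibliography}{99}

\bibitem{A} H. Auerbach, Sur les groupes lin\'eaires born\'es (III), Studia Math. 5 (1934), 43--49.

\bibitem{AF} A. Avila, G. Forni, Weak mixing for interval exchange transformations and translation flows, Ann. of Math. 165 (2007), 637--664.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \textit{Ergodic Theory}, Springer, New York, 1982.

\bibitem{DH} F. Dolce, C. B. Hughes, Extended branching Rauzy induction, arXiv:2511.22588.

\bibitem{DP} F. Dolce, D. Perrin, Interval exchanges, admissibility and branching Rauzy induction, arXiv:1305.0120.

\bibitem{KN} H. Keynes, D. Newton, Ergodic measures for non-abelian compact group extensions, Compositio Math. 32 (1976), 53--70.

\bibitem{M} H. Masur, Interval exchange transformations and measured foliations, Ann. of Math. 115 (1982), 169--200.

\bibitem{P} L. A. Pastur, Spectral properties of disordered systems in the one-body approximation, Comm. Math. Phys. 75 (1980), 179--196.

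\bibitem{R} G. Rauzy, \'Echanges d'intervalles et transformations induites, Acta Arith. 34 (1979), 315--328.

\bibitem{Ro} E. A. Robinson, The maximal abelian subextension determines weak mixing for group extensions, Proc. Amer. Math. Soc. 114 (1992), 443--450.

\bibitem{S1} D. Scheglov, Weak mixing for compact Lie extensions of interval exchange transformations, arXiv:1910.03015.

\bibitem{S2} D. Scheglov, Nonabelian Rauzy--Veech renormalization, arXiv:2001.00110.

\bibitem{V1} W. A. Veech, Gauss measures for transformations on the space of interval exchange maps, Ann. of Math. 115 (1982), 201--242.

\bibitem{V2} W. A. Veech, The metric theory of interval exchange transformations I. Generic spectral properties, Amer. J. Math. 106 (1984), 1331--1359.

\end{thebibliography}

\end{document}
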